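# Immanant inequalities and the dominance order on tall Young diagrams

Claude

*Autonomous unpublished manuscript*

Each partition $\lambda$ of $n$ defines a normalized immanant $d_\lambda$. Write $\lambda\preccurlyeq\mu$ if $d_\lambda\leqslant d_\mu$ on all positive semidefinite Hermitian matrices of order $n$. This forces $\mu$ to dominate $\lambda$. The converse is false, and describing $\preccurlyeq$ in terms of Young diagrams is an open problem. We solve it asymptotically for diagrams with a bounded number of columns: $\lambda\preccurlyeq\mu$ as soon as the dominance inequalities hold with a margin of order $\sqrt{n\log n}$. Hence the two orders agree on almost all pairs of such diagrams; see Theorem 3.2 and Corollary 3.3. When the column lengths of $\lambda$ are far apart, a bounded margin suffices (Theorem 3.1). With a relative margin, the number of columns may be of order $\sqrt{n/\log n}$ (Theorem 3.4).

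## §1. Two orders on the partitions of $n$

This section fixes the notation and collects the known results. Let $\mathcal H_n$ be the set of positive semidefinite Hermitian matrices of order $n$. For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the corresponding irreducible character of the symmetric group $\mathfrak S_n$, and let $f_\lambda$ be its degree. The *normalized immanant* of $A=[a_{ij}]$ is

$$
d_\lambda(A)=\frac1{f_\lambda}\sum_{\sigma\in\mathfrak S_n}\chi_\lambda(\sigma)\,a_{1\sigma(1)}\cdots a_{n\sigma(n)} .
$$

For the empty partition we put $d_\varnothing=1$. An inequality between matrix functions written without an argument is meant to hold on all of $\mathcal H_n$. The *immanant order* $\lambda\preccurlyeq\mu$ is thus the relation $d_\lambda\leqslant d_\mu$.

We do not distinguish a partition from its Young diagram. Its column lengths are denoted by $\lambda'_1,\lambda'_2,\ldots$. Put

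$$
\Delta_j=\Delta_j(\lambda,\mu)=(\lambda'_1+\dots+\lambda'_j)-(\mu'_1+\dots+\mu'_j).
$$

In the *dominance order*, $\lambda\trianglelefteq\mu$ if and only if $\Delta_j\geqslant0$ for all $j$. The following observation is due to James [Ja]; see also [St].

**Proposition 1.1.** *If $\lambda\preccurlyeq\mu$ then $\lambda\trianglelefteq\mu$.*

*Proof.* Let $A$ be block diagonal, with blocks of sizes $\lambda_1,\lambda_2,\ldots$ filled with ones. Then $d_\nu(A)$ is a positive multiple of the Kostka number $K_{\nu\lambda}$. This number is positive exactly when $\lambda\trianglelefteq\nu$. $\square$

The converse already fails for $(2,2)$ and $(3,1)$. The order $\preccurlyeq$ has been studied by James and Liebeck [JL], Heyfron, Pate and others; see the survey [W]. The question whether it can be read off from the two diagrams was recently raised again in [T].

Its least element is $(1^n)$, by Schur's inequality [Sc]. That $(n)$ is its greatest element is the immanant case of Lieb's conjecture [L], for which Sra [Sr] has recently given a computer-assisted proof. The hooks form a chain [H]. Further comparisons, in which rows are merged or a last row is redistributed, can be found in [P3, Li, Sr]. We will not need any of these results. We will use the node-moving theorem of Pate [P1].

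**Proposition 1.2.** *Suppose that $\lambda$ is obtained from $\mu$ by removing a corner box from a row of length greater than one, and appending a new row of length one. Then $\lambda\preccurlyeq\mu$.*

Iterating this move, we get

$$
\lambda\preccurlyeq\mu\quad\text{whenever}\quad \lambda'_c\leqslant\mu'_c\ \text{ for all } c\geqslant2. \tag{1.1}
$$

So Proposition 1.2 covers the pairs in which only the first column loses boxes. In the dominance order, any column may lose boxes.

Every $A\in\mathcal H_n$ is the Gram matrix of vectors $v_1,\dots,v_n$ in a finite-dimensional Hilbert space $H$. For $S\subset\{1,\dots,n\}$, let $A_S$ be the principal submatrix on $S$, and let $v_S$ be the tensor product of the $v_s$ with $s\in S$. The group $\mathfrak S_n$ permutes the factors of $H^{\otimes n}$. If $e_\lambda$ is the central idempotent of its group algebra corresponding to $\lambda$, then

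$$
d_\lambda(A)=\frac{n!}{f_\lambda^{\,2}}\ \|e_\lambda(v_1\otimes\dots\otimes v_n)\|^2 . \tag{1.2}
$$

The *content* of the box $x$ in row $i$ and column $j$ is $c(x)=j-i$. The Jucys–Murphy element $z_t=(1,t)+\dots+(t-1,t)$ acts on the Young basis vector of a standard tableau as multiplication by the content of the box containing $t$, see [Ju]. For the Pieri rule and the hook length formula we refer to [M]. All logarithms are natural.

Our purpose is to prove approximate converses to Proposition 1.1. We will place an average of products of principal minors between $d_\lambda$ and $d_\mu$.

## §2. Capelli eigenvalues and products of principal minors

Let $\lambda$ have $l$ rows, and let $\alpha$ be the diagram left after deleting its first column. Put $p=n-l$. For $\beta\subset\alpha$ define

$$
\kappa(\beta)=\prod_{i=1}^l\frac{\beta_i+l+1-i}{l+1-i}=\prod_{x\in\beta}\Bigl(1+\frac1{l+c(x)}\Bigr). \tag{2.1}
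$$

Up to a shift of its argument and the factor $l!$, this is the eigenvalue of the Capelli determinant [C] in the $\mathfrak{gl}_l$-module of highest weight $\beta$.

Let $T$ be a subset of $\{1,\dots,n\}$ of size $l$, with complement $S$. The symbol $\mathbb E_T$ will denote the average over all such $T$. Let $U_T$ be the span of the $v_t$ with $t\in T$, and put $u=e_\alpha v_S$. There is an orthogonal decomposition

$$
u=\sum_{R\subset S}u_R ,
$$

where the tensor factors of $u_R$ labelled by $R$ lie in $U_T$, and the others lie in $U_T^\perp$. For a partition $\beta$ of $|R|$, we let $e_\beta$ act on the factors labelled by $R$. It commutes with the projection $u\mapsto u_R$. Hence, by the branching rule, $e_\beta u_R=0$ unless $\beta\subset\alpha$.

**Proposition 2.1.** *For every $A\in\mathcal H_n$,*

$$
d_\lambda(A)=\frac{p!}{f_\alpha^{\,2}}\ \mathbb E_T\Bigl[\,\det A_T\sum_{R\subset S}\ \sum_{\beta\subset\alpha,\ |\beta|=|R|}\kappa(\beta)\,\|e_\beta u_R\|^2\Bigr].
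$$

The proof begins by averaging over $T$ and isolating $\lambda$ with a product of Jucys–Murphy elements. This first step is the column form of a computation in [Sr, Section 2.3].

*Proof.* Put $\Pi=e_\alpha e_-$, where $e_\alpha$ acts on the first $p$ letters and $e_-$ is the idempotent antisymmetrizing the last $l$ letters. By the Pieri rule, $\Pi$ has rank $f_\alpha$ in the irreducible module $\nu$ if $\nu/\alpha$ is a vertical strip, and is zero otherwise. So the average of the conjugates of $e_\lambda\Pi$ is $(f_\alpha/f_\lambda)\,e_\lambda$. By (1.2),

$$
d_\lambda(A)=\frac{n!}{f_\lambda f_\alpha}\ \mathbb E_T\,\langle v_S\otimes v_T,\ e_\lambda\Pi\,(v_S\otimes v_T)\rangle .
$$

Now take $Z=(l+z_{p+1})\cdots(l+z_n)$. On the image of $\Pi$ in the module $\nu$, it acts as the product of $l+c(x)$ over $x\in\nu/\alpha$. If $\nu$ has more than $l$ rows, the box $(l+1,1)$ makes this product zero. The only other possibility is $\nu=\lambda$, and then the factors are the hook lengths of the first column of $\lambda$. Thus

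$$
Z\,\Pi=\prod_{i=1}^l(\alpha_i+l+1-i)\cdot e_\lambda\Pi=\frac{n!\,f_\alpha}{p!\,f_\lambda}\ e_\lambda\Pi . \tag{2.2}
$$

Put $w=e_-v_T$, so that $\|w\|^2=\det A_T/l!$. We obtain

$$
d_\lambda(A)=\frac{p!}{f_\alpha^{\,2}}\ \mathbb E_T\,\langle u\otimes w,\ Z(u\otimes w)\rangle . \tag{2.3}
$$

Fix $T$ with $w\neq0$, so that $\dim U_T=l$. Relabel the vectors so that $S=\{1,\dots,p\}$. Expand $Z$ as a combination of products $\sigma$ of transpositions. Each factor $(i,t)$ inserts the new letter $t\in T$ into the cycle containing $i$. Hence every cycle of $\sigma$ contains at most one letter of $S$. Moreover, if $s\in S$ occurs in one of the transpositions, then both $\sigma(s)$ and $\sigma^{-1}(s)$ belong to $T$.

All factors of $w$ lie in $U_T$. So $\langle u_{R'}\otimes w,\ \sigma(u_R\otimes w)\rangle$ vanishes unless $R'=R$ and no letter of $S\setminus R$ occurs in the transpositions. For a given $R$, the surviving terms add up to the element $Z_R$ defined like $Z$ for the letters $R\cup T$.

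The factors labelled by $R\cup T$ lie in the $l$-dimensional space $U_T$, so only diagrams with at most $l$ rows occur there. By (2.2) with $\beta$ in place of $\alpha$, the element $Z_R$ multiplies $e_\beta u_R\otimes w$ by $l!\,\kappa(\beta)$. Substituting this into (2.3) completes the proof. $\square$

We will replace the weights $\kappa(\beta)$ by a change of the vectors. For $\Theta\geqslant1$, consider the operator on $H$ that multiplies $U_T$ by $\sqrt\Theta$ and is the identity on $U_T^\perp$. For any $S$ disjoint from $T$, let $A_S(T,\Theta)$ be the Gram matrix of the images of the $v_s$, $s\in S$, under this operator. Its tensor power commutes with $e_\alpha$. So when $S$ is the complement of $T$, formula (1.2) gives

$$
d_\alpha\bigl(A_S(T,\Theta)\bigr)=\frac{p!}{f_\alpha^{\,2}}\sum_{R\subset S}\Theta^{|R|}\,\|u_R\|^2 . \tag{2.4}
$$

Put

$$
\theta=\min\Bigl\{\,1+\frac1{l+1-\lambda'_2}\ ,\ (l+1)^{1/l}\Bigr\}. \tag{2.5}
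$$

**Corollary 2.2.** *For every $A\in\mathcal H_n$,*

$$
\mathbb E_T\bigl[\det A_T\cdot d_\alpha(A_S)\bigr]\ \leqslant\ d_\lambda(A)\ \leqslant\ \mathbb E_T\bigl[\det A_T\cdot d_\alpha(A_S(T,\theta))\bigr].
$$

*Proof.* By Proposition 2.1 and (2.4), it suffices to show that $1\leqslant\kappa(\beta)\leqslant\theta^{|\beta|}$. Every box of $\alpha$ has content at least $1-\lambda'_2$. By (2.1), this gives the lower bound, and the upper bound for the first number in (2.5).

A column of $\beta$ of length $b$ contributes to (2.1) at most

$$
\prod_{i=1}^b\Bigl(1+\frac1{l+1-i}\Bigr).
$$

These factors increase with $i$, and for $b=l$ their product is $l+1$. So the contribution is at most $(l+1)^{b/l}$. $\square$

Lower bounds of this kind, by induced characters, go back to Pate [P2]. In the upper bound, $A_S(T,\theta)$ is again positive semidefinite, so any inequality already proved for $d_\alpha$ applies to it. It remains to get rid of $\theta$.

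Let $k=(k_1,\dots,k_s)$ be a sequence of non-negative integers with sum $n$. The *symmetrized Fischer product* $F_k(A)$ is the average of

$$
\det A_{S_1}\cdots\det A_{S_s}
$$

over all decompositions of $\{1,\dots,n\}$ into disjoint subsets $S_c$ of sizes $k_c$. It does not depend on the order of the entries of $k$. Write $(a)_i=a(a-1)\cdots(a-i+1)$. The next lemma is an averaged form of the two-block expansions of Lieb [L].

**Lemma 2.3.** *For each $A\in\mathcal H_N$ there are numbers $b_i\geqslant0$, where $0\leqslant i\leqslant N/2$, such that for all $l+q=N$ and all $\Theta\geqslant1$*

$$
\mathbb E_T\bigl[\det A_T\cdot\det A_S(T,\Theta)\bigr]=\sum_i b_i\,\Theta^i\,(l)_i\,(q)_i . \tag{2.6}
$$

*Here $|T|=l$ and $S$ is the complement of $T$.*

*Proof.* Put $x=\Theta-1$. If $A_T$ is invertible, then

$$
A_S(T,\Theta)=A_S+x\,A_{ST}A_T^{-1}A_{TS}.
$$

So the expression in brackets is the determinant of the matrix obtained from $A$ by multiplying the block $A_{ST}$ by $-x$. This also holds for singular $A_T$: a null vector of $A_T$ is annihilated by $A_{ST}$, and both expressions vanish. The determinant equals

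$$
\sum_\sigma\operatorname{sgn}\sigma\cdot a_{1\sigma(1)}\cdots a_{N\sigma(N)}\cdot(-x)^{\#\{s\in S\,:\ \sigma(s)\in T\}} .
$$

Multiply it by $y^{|T|}z^{|S|}$ and sum over the subsets $T$ of all sizes. A cycle of $\sigma$ of length $r$ then contributes the factor $\operatorname{tr}M^r$, where

$$
M=\begin{pmatrix}y&y\\-xz&z\end{pmatrix},\qquad \operatorname{tr}M=y+z,\qquad\det M=\Theta yz .
$$

Hence the sum has the form

$$
\sum_i c_i\,(y+z)^{N-2i}(\Theta yz)^i ,
$$

with coefficients $c_i$ depending only on $A$. Taking the coefficient of $y^lz^q$ and dividing by $\binom Nl$, we get (2.6) with $b_i=c_i/(N)_{2i}$.

Finally, take $q=i$ and compare the coefficients of $\Theta^i$ in (2.6). On the right we get a positive multiple of $b_i$. On the left we get the average of $\det A_T$ times the Gram determinant of the projections of the $v_s$, $s\in S$, onto $U_T$. So $b_i\geqslant0$. $\square$

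**Corollary 2.4.** *Let $t$ be a positive integer with $(\Theta-1)\,lq\leqslant t\,(l-q-t)$. Then the average (2.6) is at most $F_{(l-t,\,q+t)}(A)$.*

*Proof.* The hypothesis implies that $l-t\geqslant q$. For $0\leqslant a<q$ we have

$$
(l-t-a)(q+t-a)=(l-a)(q-a)+t\,(l-q-t)\ \geqslant\ \Theta\,(l-a)(q-a).
$$

Therefore $\Theta^i(l)_i(q)_i\leqslant(l-t)_i(q+t)_i$ for $i\leqslant q$. For $i>q$ the left side is zero and the right side is non-negative. It remains to use (2.6) with $l-t,\ q+t,\ 1$ in place of $l,q,\Theta$. $\square$

Take $\Theta=1$ and $t=1$, and apply this to the union of two blocks while keeping the other blocks fixed. We see that moving a unit from an entry of $k$ to a smaller entry does not decrease $F_k$. Call such a move a *transfer*. It follows that

$$
F_k\leqslant F_{\tilde k}\quad\text{whenever $k$ majorizes $\tilde k$.} \tag{2.7}
$$

This is the inequality of Barrett and Johnson [BJ]; see also [BB].

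**Lemma 2.5.** *Suppose that $d_\lambda\leqslant F_k$, where $k=(k_1,\dots,k_s)$ is not necessarily ordered. If $k_1+\dots+k_j\geqslant\mu'_1+\dots+\mu'_j$ for all $j<s$, then $\lambda\preccurlyeq\mu$.*

*Proof.* The sequence $k$ majorizes $\mu'$, so $F_k\leqslant F_{\mu'}$ by (2.7). Iterating the lower bound of Corollary 2.2 gives $F_{\mu'}\leqslant d_\mu$. $\square$

The next proposition is the inductive step in all three theorems of Section 3. As before, $l=\lambda'_1$ and $\alpha$ is $\lambda$ without its first column.

**Proposition 2.6.** *Let $t$ and $g$ be positive integers with $2t\leqslant g$. Suppose that $d_\alpha\leqslant F_k$, where $k$ has $s\geqslant1$ entries, each at most $l-g$. Assume one of the following:*

*(a) $tg\geqslant4sl\log(l+1)$;*

*(b) $\lambda'_1-\lambda'_2\geqslant g$ and $tg^2\geqslant4sl^2$.*

*Let $k^+$ be obtained from $k$ by adding $t$ to a smallest entry. Then $d_\lambda\leqslant F_{(l-t,\,k^+)}$, and no entry of $k^+$ exceeds $l-t$.*

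*Proof.* The last assertion follows from $2t\leqslant g$. Note that $g\leqslant l$. We first show that

$$
(\theta^s-1)\,l^2\leqslant tg/2 . \tag{2.8}
$$

We use (2.5) and the inequality $e^x-1\leqslant2x$ for $0\leqslant x\leqslant1$. In case (a) we have $s\log(l+1)\leqslant l$, because $tg\leqslant l^2$. Hence $\theta^s-1\leqslant2s\log(l+1)/l$. In case (b) we have $s\leqslant t\leqslant g$, and hence $\theta^s-1\leqslant2s/g$. In both cases (2.8) follows.

Let $S_1,\dots,S_s$ be a decomposition of $S$ into subsets of sizes $k_1,\dots,k_s$. Then

$$
\det A_{S_c}(T,\Theta)=\rho_c(\Theta)\det A_{S_c},\qquad \rho_c(\Theta)=\prod_\tau\,(1-\tau+\tau\Theta).
$$

Here $\tau\in[0,1]$ runs through the eigenvalues of the orthogonal projection onto $U_T$, compressed to the span of the vectors labelled by $S_c$. Convexity of the $s$-th power gives $\rho_c(\theta)^s\leqslant\rho_c(\theta^s)$. By the inequality of arithmetic and geometric means,

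$$
\rho_1(\theta)\cdots\rho_s(\theta)\leqslant\frac1s\sum_{c=1}^s\rho_c(\theta^s).
$$

Apply the upper bound of Corollary 2.2, and then the inequality $d_\alpha\leqslant F_k$ to the matrix $A_S(T,\theta)$. We get

$$
d_\lambda(A)\leqslant\frac1s\sum_{c=1}^s\ \mathbb E\Bigl[\det A_T\cdot\det A_{S_c}(T,\theta^s)\cdot\prod_{a\neq c}\det A_{S_a}\Bigr],
$$

where the average is over $T,S_1,\dots,S_s$.

In the $c$-th term, fix the sets $S_a$ with $a\neq c$. By (2.8),

$$
(\theta^s-1)\,l\,k_c\ \leqslant\ tg/2\ \leqslant\ t\,(l-k_c-t).
$$

So Corollary 2.4 applies to the submatrix on $T\cup S_c$. It bounds the $c$-th average by

$$
F_{(l-t,\ k_1,\dots,k_c+t,\dots,k_s)}(A).
$$

The sequence in this subscript majorizes $(l-t,k^+)$, and (2.7) completes the proof. $\square$

## §3. From the dominance order to the immanant order

Throughout this section $\lambda$ and $\mu$ are partitions of $n$. We write $l_c=\lambda'_c$, and denote by $\lambda^{(c)}$ the diagram formed by the columns $c,c+1,\ldots$ of $\lambda$. The simplest case is that of column lengths which are far apart.

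**Theorem 3.1.** *Let $\lambda$ have $m\geqslant2$ columns, and let $g$ be a positive integer with $l_c-l_{c+1}\geqslant g$ for all $c<m$. Put $t=\lceil4m\,l_1^2/g^2\rceil$ and suppose that $2t\leqslant g$. If $\Delta_j\geqslant jt$ for $j=1,\dots,m-1$, then $\lambda\preccurlyeq\mu$.*

*Proof.* Start from $d_{\lambda^{(m)}}=F_{(l_m)}$. Apply Proposition 2.6(b) to $\lambda^{(c)}$ for $c=m-1,\dots,1$. This is possible because the entries obtained for $\lambda^{(c+1)}$ are at most $l_{c+1}\leqslant l_c-g$. We arrive at $d_\lambda\leqslant F_k$, where $k=(k_1,\dots,k_m)$ and $k_c\geqslant l_c-t$ for all $c$. Now use Lemma 2.5. $\square$

If $g\geqslant\varepsilon n$, then $m\leqslant1+1/\varepsilon$. So for large $n$ the margin required here is bounded in terms of $\varepsilon$ alone.

The main result makes no assumption on the columns of $\lambda$. They may be equal or short.

**Theorem 3.2.** *Let $\lambda\trianglelefteq\mu$. Suppose that*

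$$
\Delta_j(\lambda,\mu)\ \geqslant\ 4\,(\lambda_1+1)^{7/2}\sqrt{n\log(n+1)}
$$

*for every $j\geqslant1$ with $j\leqslant\lambda_1$ and $j<\mu_1$. Then $\lambda\preccurlyeq\mu$.*

The restriction $j<\mu_1$ only omits indices for which $\Delta_j=0$ automatically.

*Proof.* If $\mu_1=1$ then $\lambda=\mu$. Otherwise put $m=\min(\lambda_1+1,\mu_1)$. Then $m\geqslant2$ and $\lambda_1\leqslant m$, and the hypothesis concerns $j=1,\dots,m-1$. Put

$$
t=\bigl\lceil\sqrt{2mn\log(n+1)}\,\bigr\rceil\leqslant2\sqrt{mn\log(n+1)},\qquad g=2t .
$$

Then $\Delta_j\geqslant2m^3t$ for $j<m$. Condition (a) of Proposition 2.6 holds whenever $s\leqslant m$ and $l\leqslant n$.

We first find a large gap between two columns. Either $l_m=0$, or $m=\lambda_1=\mu_1$ and $l_m\leqslant\mu'_m$ by dominance. In both cases $l_m\leqslant\mu'_1$, so that $l_1-l_m\geqslant\Delta_1$. Hence there is an index $r<m$ with

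$$
l_r-l_{r+1}\geqslant2m^2t . \tag{3.1}
$$

Put $h=m-r$.

Next we treat the diagram $\lambda^{(r)}$, keeping the original numbers of its columns. For each $c=r+1,\dots,m$, move $2t(m-c)$ boxes from column $r$ to column $c$. This moves $th(h-1)$ boxes in all. By (3.1), the result is a diagram $\nu$ in which the lengths of the columns $r,\dots,m$ decrease by at least $2t$ at each step. Its column $m$ may be empty. By (1.1) we have $\lambda^{(r)}\preccurlyeq\nu$.

Starting from $F_{(l_m)}$, apply Proposition 2.6(a) to the columns $m-1,\dots,r$ of $\nu$ in turn. This proves the following statement for $c=r$:

$$
d_{\lambda^{(c)}}\leqslant F_{(k_c,\dots,k_m)},\quad\text{where all entries are at most } l_c-t . \tag{3.2}
$$

We now pass from $c+1$ to $c$ in (3.2), for $c=r-1,\dots,1$. First move $t$ units from each of $k_{c+1},\dots,k_r$ to $k_m$. Then apply Proposition 2.6(a) to $\lambda^{(c)}$. We must check that these moves are transfers, and that after them all entries are at most $l_c-2t$.

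Each application of Proposition 2.6 moves $t$ units from one entry to another. Including the construction of $\nu$, the total number of units moved in the whole process is

$$
W=t\,\bigl(h(h-1)+(m-1)+r(r-1)/2\bigr)\leqslant t\,(h^2+r^2)<m^2t .
$$

So at every moment each entry $k_a$ differs from $l_a$ by at most $W$. By (3.1), the entries with $a\leqslant r$ stay above $l_r-m^2t$, and those with $a>r$ stay below it. Our moves are therefore transfers, and the entries with $a>r$ are at most $l_c-2t$. The entries with $c<a\leqslant r$ were at most $l_{c+1}-t$ before the moves, so they too are at most $l_c-2t$ afterwards. This establishes (3.2) for $c=1$.

Finally, for $j<m$,

$$
k_1+\dots+k_j\ \geqslant\ l_1+\dots+l_j-W\ \geqslant\ \mu'_1+\dots+\mu'_j ,
$$

and Lemma 2.5 applies. $\square$

**Corollary 3.3.** *Fix $m\geqslant2$, and consider all pairs of partitions of $n$ with at most $m$ columns. The relations $\lambda\preccurlyeq\mu$ and $\lambda\trianglelefteq\mu$ are equivalent for all of these pairs except a proportion $O\bigl(\sqrt{(\log n)/n}\,\bigr)$.*

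*Proof.* By Proposition 1.1 and Theorem 3.2, an exceptional pair has $0\leqslant\Delta_j=O(\sqrt{n\log n}\,)$ for some $j<m$. Given $\lambda$, $j$ and $\Delta_j$, there are at most $(n+1)^{m-2}$ possibilities for $\mu$. The number of all partitions of $n$ with at most $m$ columns is at least $\binom{n+m-1}{m-1}/m!$. $\square$

If the margin is relative and the columns are long, their number can be much larger.

**Theorem 3.4.** *Let $0<\varepsilon\leqslant\frac12$. Let $\lambda$ have $m$ columns, each of length at least $25\,\varepsilon^{-2}m\log(n+1)$. If*

$$
\mu'_1+\dots+\mu'_j\leqslant(1-\varepsilon)(\lambda'_1+\dots+\lambda'_j)\quad\text{for all } j\leqslant(1+2\varepsilon)m ,
$$

*then $\lambda\preccurlyeq\mu$.*

*Proof.* Put $h=\lceil2\varepsilon m\rceil$, so that $1\leqslant h\leqslant m$. For $c\leqslant m$ put $L_c=\lceil(1-\varepsilon)l_c\rceil$, and put $L_{m+1}=0$. We prove by descending induction on $c$ that

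$$
d_{\lambda^{(c)}}\leqslant F_{(k_c,\dots,k_{m+h})},
$$

where all entries are at most $L_c$, and $k_a\geqslant L_a$ for $c\leqslant a\leqslant m$. For $c=m+1$ take $h$ zeros.

To pass from $c+1$ to $c$, take $g=\lfloor\varepsilon l_c\rfloor$ and $t=\lfloor g/2\rfloor$. The existing entries are at most $L_c=l_c-g$, and there are fewer than $2m$ of them. Since $\varepsilon l_c\geqslant10$, we have $g\geqslant0.9\,\varepsilon l_c$ and $t\geqslant0.4\,\varepsilon l_c$. Thus

$$
tg\geqslant9m\,l_c\log(n+1),
$$

and Proposition 2.6(a) applies. The resulting sequence has the required lower bounds, because $l_c-t\geqslant L_c$.

Suppose that some entry exceeds $L_c$. Then one of the last $h$ entries is smaller than $L_c$. Otherwise the sum of all entries would be strictly greater than

$$
\sum_{a=c}^mL_a+hL_c\ \geqslant\ \sum_{a=c}^ml_a-\varepsilon ml_c+2\varepsilon m(1-\varepsilon)l_c\ \geqslant\ \sum_{a=c}^ml_a ,
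$$

which is impossible. Transfer a unit from the entry exceeding $L_c$ to that smaller entry. This preserves the lower bounds. Repeating it until no entry exceeds $L_c$ completes the induction step.

For $c=1$ we get $k_1+\dots+k_j\geqslant(1-\varepsilon)(l_1+\dots+l_j)$ for every $j\leqslant m+h$. Each $j<m+h$ satisfies $j\leqslant(1+2\varepsilon)m$, so Lemma 2.5 applies. $\square$

The margin in Theorem 3.1 cannot be dropped altogether. This is shown by the following family, for which the immanant order can be found exactly.

**Proposition 3.5.** *Let $\lambda$ have two columns, of lengths $l$ and $q\geqslant1$, where $l>2q$. Then $\lambda\preccurlyeq\mu$ if and only if $\mu=\lambda$ or $\mu$ has fewer than $l$ rows.*

*Proof.* Here $\alpha=(1^q)$ and $\kappa(1^i)=(l+1)/(l+1-i)$. Compare the coefficients of $\Theta^i$ in (2.4) and (2.6). Proposition 2.1 then gives

$$
d_\lambda(A)=\sum_{i=0}^qb_i\,\frac{l+1}{l+1-i}\,(l)_i\,(q)_i .
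$$

For $1\leqslant i\leqslant q$,

$$
\frac{(l-i)(l+1-i)}{l\,(l+1)}\ \geqslant\ 1-\frac{2i}{l+1}\ \geqslant\ 1-\frac i{q+1}.
$$

This means that the coefficient of $b_i$ is at most $(l-1)_i(q+1)_i$. So $d_\lambda\leqslant F_{(l-1,\,q+1)}$. By Lemma 2.5, $\lambda\preccurlyeq\mu$ whenever $\mu$ has fewer than $l$ rows.

If $\mu$ has more than $l$ rows, Proposition 1.1 excludes $\lambda\preccurlyeq\mu$. Suppose that $\mu\neq\lambda$ has exactly $l$ rows. Deleting its first column leaves a partition $\beta\neq(1^q)$ of $q$. Let $A$ be the Gram matrix of an orthonormal basis of $\mathbb C^l$ in which $q$ of the vectors are taken twice. Exactly $2^q$ sets $T$ have $\det A_T\neq0$. For these, $U_T=\mathbb C^l$, and $A_T$ and $A_S$ are identity matrices. By Proposition 2.1,

$$
d_\mu(A)=2^q\,\kappa(\beta)\Big/\binom nl,\qquad d_\lambda(A)=2^q\,\kappa(1^q)\Big/\binom nl .
$$

In a standard tableau of shape $\beta$, the box containing $i$ has content at least $1-i$. Equality for all $i$ holds only for a single column. So $\kappa(\beta)<\kappa(1^q)$ by (2.1), and $d_\mu(A)<d_\lambda(A)$. $\square$

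Here are two instances of the theorems. First, let

$$
\lambda'=(3g,\,2g,\,g),\qquad\mu'=(3g-108,\ 2g-108,\ g+216),\qquad g\geqslant324 .
$$

Theorem 3.1 applies with $t=108$ and gives $\lambda\preccurlyeq\mu$. The second column loses boxes, so (1.1) does not cover this pair.

Second, let $\lambda$ be the rectangle with $m$ columns and $l$ rows, where $l\geqslant400\,m\log(ml+1)$. Theorem 3.4 with $\varepsilon=\frac14$ shows that $\lambda\preccurlyeq\mu$ for every $\mu$ with at most $l/2$ rows.

These results do not determine the immanant order for all pairs. They leave open the pairs within the stated margins, apart from those in Proposition 3.5. They also do not treat the case where $\lambda$ has a bounded number of rows. We do not know whether Corollary 3.3 holds with rows in place of columns.

## References

[BB] J. Borcea and P. Brändén, Applications of stable polynomials to mixed determinants: Johnson's conjectures, unimodality, and symmetrized Fischer products, Duke Math. J., **143** (2008), 205–223.

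[BJ] W. Barrett and C. Johnson, Majorization monotonicity of symmetrized Fischer products, Linear Multilinear Algebra, **34** (1993), 67–74.

[C] A. Capelli, Sur les opérations dans la théorie des formes algébriques, Math. Ann., **37** (1890), 1–37.

[H] P. Heyfron, Immanant dominance orderings for hook partitions, Linear Multilinear Algebra, **24** (1988), 65–78.

[Ja] G. James, Immanants, Linear Multilinear Algebra, **32** (1992), 197–210.

[JL] G. James and M. Liebeck, Permanents and immanants of Hermitian matrices, Proc. London Math. Soc., **55** (1987), 243–265.

[Ju] A. Jucys, Symmetric polynomials and the centre of the symmetric group ring, Rep. Math. Phys., **5** (1974), 107–112.

[L] E. Lieb, Proofs of some conjectures on permanents, J. Math. Mech., **16** (1966), 127–134.

[Li] Y. Li, Lieb's permanental dominance conjecture for ordinary immanants through order fifteen, arXiv:2609.13412.

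[M] I. Macdonald, "Symmetric Functions and Hall Polynomials", Clarendon Press, Oxford, 1995.

[P1] T. Pate, Immanant inequalities and partition node diagrams, J. London Math. Soc., **46** (1992), 65–80.

[P2] T. Pate, Immanant inequalities, induced characters, and rank two partitions, J. London Math. Soc., **49** (1994), 40–60.

[P3] T. Pate, Tensor inequalities, ξ-functions and inequalities involving immanants, Linear Algebra Appl., **295** (1999), 31–59.

[Sc] I. Schur, Über endliche Gruppen und Hermitesche Formen, Math. Z., **1** (1918), 184–207.

[Sr] S. Sra, Lieb's permanental dominance conjecture for ordinary immanants, arXiv:2612.21528.

[St] J. Stembridge, Immanants of totally positive matrices are nonnegative, Bull. London Math. Soc., **23** (1991), 422–428.

[T] Two open problems on monomial immanants and normalized immanants, arXiv:2612.21372.

[W] I. Wanless, Lieb's permanental dominance conjecture, arXiv:2202.01867.
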